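# A short proof of the uniform Delaunay end theorem in the DPW method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raujouan proved that the constant mean curvature surfaces built from a family of perturbed Delaunay potentials of weight $8\pi t$ are close to Delaunay surfaces on a punctured disc independent of $t$, and are embedded there when $t>0$. We give a short proof. One contour integral removes both resonances of the Fuchsian system, the maximum principle controls the Iwasawa factors, and the triangle inequality gives embeddedness. For unduloids the proof also improves the error bound from $C_\alpha t|z|^\alpha$, $\alpha<1$, to the optimal $Ct|z|$.

## 1. Setting and result

### The DPW method

We use the conventions of [R1]. Identify $\mathbb R^3$, with standard basis $e_1,e_2,e_3$, with $\mathfrak{su}_2$ by
$$(x_1,x_2,x_3)\mapsto -\frac i2\begin{pmatrix}-x_3&x_1+ix_2\\x_1-ix_2&x_3\end{pmatrix}.$$
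Then $\langle X,Y\rangle=-2\operatorname{tr}XY$ and $X\times Y=[X,Y]$. Matrices carry the operator norm. On $\mathrm{SL}_2\mathbb C$ the inverse is the adjugate, so $\|X^{-1}\|=\|X\|$ and $\|X^{-1}-I\|=\|X-I\|$.

A *loop* is a smooth matrix function on $\mathbb T=\{|\lambda|=1\}$, and a prime denotes $\partial_\lambda$. An $\mathrm{SL}_2\mathbb C$-valued loop is *positive* if it extends holomorphically to the unit disc and is upper triangular at $\lambda=0$.

A traceless loop $X$ has *DPW shape* if $X_{11}$, $\lambda X_{12}$ and $X_{21}$ extend holomorphically to the unit disc. We then put
$$u(X)=(\lambda X_{12})(0),\qquad v(X)=X_{21}(0).$$
These are Fourier coefficients, so they are bounded by $\sup_{\mathbb T}\|X\|$. If $B$ is positive and $\rho=B_{11}(0)$, matrix multiplication shows that $BXB^{-1}$ has DPW shape, with
$$u(BXB^{-1})=\rho^2u(X),\qquad v(BXB^{-1})=\rho^{-2}v(X).\tag{1}$$

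From loop group theory we use only the two facts that define the method.

* **Iwasawa decomposition** [PS, Theorem 8.1.1]. Every $\mathrm{SL}_2\mathbb C$-valued loop is uniquely a product $FB$, where $F$ is $\mathrm{SU}_2$-valued and $B$ is positive with $\rho=B_{11}(0)>0$. The factors depend smoothly on parameters.
* **The DPW construction** [DPW]. Let $\xi$ be a holomorphic 1-form of DPW shape, and let $\Phi=FB$ solve $d\Phi=\Phi\xi$. Then $f=iF'F^{-1}|_{\lambda=1}$ is a conformal immersion of constant mean curvature one (CMC-1) wherever $u(\xi)\ne0$.

Multiplying $\Phi$ on the right by a positive loop multiplies $F$ on the right by a matrix independent of $\lambda$, so it does not change $f$.

The form $F^{-1}dF=B\xi B^{-1}-dB\,B^{-1}$ is skew-Hermitian on $\mathbb T$. Its only negative Fourier mode is $\lambda^{-1}\rho^2u(\xi)$, in the upper right entry. Hence, at $\lambda=1$,
$$df=iF\,(F^{-1}dF)'\,F^{-1}=-iF\begin{pmatrix}0&\omega\\ \bar\omega&0\end{pmatrix}F^{-1},\qquad \omega=\rho^2u(\xi).\tag{2}$$

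### Delaunay immersions

Write $z=e^{x+iy}$ and let $0<|t|<1/16$. A *Delaunay immersion of weight $8\pi t$* is a conformal CMC-1 immersion of $\mathbb C^*$ of the form
$$q+h(x)\,\mathbf e+\sigma(x)(\cos y\;\mathbf a+\sin y\;\mathbf b),\qquad \sigma>0,\qquad h_x=\sigma^2+4t,\tag{3}$$
where $\mathbf e,\mathbf a,\mathbf b$ are orthonormal. The weight is the flux $2\pi(h_x-\sigma^2)$ through a parallel. Conformality means $\sigma_x^2+h_x^2=\sigma^2$, and classically $\sigma$ is periodic and nonconstant.

We orient the axis $q+\mathbb R\mathbf e$ towards the end $z=0$. This direction is $-\mathbf e$. For $t>0$ that is clear from (3). For $t<0$, differentiating the conformality relation gives $(2h+\sigma_x/\sigma)_x=(h_x/\sigma)^2$, so $h$ still increases over each period.

### The theorem

Let $r,s$ be real continuous functions of $t$ with $r+s=\frac12$ and $rs=t$. There are two choices, $r\ge s$ and $r\le s$, both smooth near $t=0$. Put
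$$A_t=\begin{pmatrix}0&\beta\\ \gamma&0\end{pmatrix},\qquad \beta=r\lambda^{-1}+s,\quad \gamma=r\lambda+s,\qquad \mu^2=\beta\gamma=\frac14+t\,\frac{(\lambda-1)^2}{\lambda}.$$
On $\mathbb T$ the matrix $A_t$ is Hermitian with eigenvalues $\pm\mu$, where $\mu=\sqrt{1/4-t|\lambda-1|^2}$.

We make the assumptions of [R1]. Here $t$ is near $0$, $|z|<\epsilon_0$, and $\lambda$ lies in a fixed open annulus containing $\mathbb T$.

**(H1)** $\xi_t=(A_t/z+R_t(z,\lambda))\,dz$, where $R_t$ has DPW shape, is holomorphic in $(z,\lambda)$, is $C^2$ in $(t,z,\lambda)$, and vanishes for $t=0$.

**(H2)** $\Phi_t$ is an $\mathrm{SL}_2\mathbb C$-valued solution of $d\Phi_t=\Phi_t\xi_t$ on the universal cover of the punctured disc. It is holomorphic in $(z,\lambda)$ and continuous in $(t,z,\lambda)$. Its monodromy around $z=0$ is unitary on $\mathbb T$. Finally $\Phi_0=z^{A_0}$, that is, $\Phi_0(1,\lambda)=I$.

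Hypotheses 1 of [R1] words the holomorphy in $\lambda$ "for some $t$", but it is introduced and used there as holomorphy for every $t$. We need it only for part (c) below.

Let $f_t$ be the map obtained from $\Phi_t$ by the DPW construction. Set
$$\alpha_t=1\quad(t>0),\qquad \alpha_t=2-\sqrt{1+16|t|}\quad(t<0).$$

**Theorem.** *Assume (H1) and (H2). There are constants $T,\epsilon,C>0$ and, for $0<|t|<T$, Delaunay immersions $f_t^D$ of weight $8\pi t$ with the following properties.*

**(a)** *On $\{0<|z|<\epsilon\}$ the map $f_t$ is single-valued and*
$$|f_t-f_t^D|+|df_t-df_t^D|\le C|t|\,|z|^{\alpha_t},$$
*where differentials are measured in the cylinder metric $dx^2+dy^2$.*

**(b)** *For $0<t<T$, the map $f_t$ is an embedding of $\{0<|z|<\epsilon\}$.*

**(c)** *As $t\to0$, the oriented axis of $f_t^D$ tends to the line with direction $-e_1$ through $-e_3$ if $r\ge s$, and through $0$ if $r\le s$.*

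Since $\alpha_t\ge1-8|t|$, part (a) gives the bound $C|t||z|^\alpha$ for any $\alpha<1$ once $|t|$ is small. At $t=0$ the frame is the unperturbed one, and there is nothing to estimate. So the theorem contains the whole main theorem of [R1] (Theorem 3 of the arXiv version, summarised there as Theorem 1).

### Previous work and what is new

For fixed $t$, Delaunay asymptotics and embeddedness are due to Kilian, Rossman and Schmitt [KRS]; see also Schmitt [S]. The uniform statement, with every exponent $\alpha<1$, is due to Raujouan [R1]. Traizet used it to prove Alexandrov embeddedness of $n$-noids [T1, T2]. The proof in [R1] is the only one I know of. Its analogue in hyperbolic space [R2] follows the same plan.

I keep three ideas from [S, KRS, R1]: the Frobenius form $Mz^AP$, a gauge that simplifies the linear term of $P$, and conjugation of the error by the positive factor of the model. The remark that this factor has the same norm as the frame on $\mathbb T$, and the normal form (10) below, also appear in [KRS, §1].

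The main steps are proved differently, as follows.

| Step | In [R1] | Here |
|---|---|---|
| Resonances at $\lambda=1$ and $t=0$ | A factorisation lemma of Schmitt, a formula for the derivative of the monodromy, and two case computations | One contour integral |
| Linear term of $P$ | A gauge and a Möbius change of coordinate | The gauge alone |
| The model is Delaunay | Quoted from [KRS] | Proved directly, with its weight and axis |
| Growth of the positive factor | Gronwall estimate of the unitary frame off $\mathbb T$ | Maximum principle |
| Embeddedness | Tubular neighbourhoods, a covering and degree argument, and separate spherical and catenoidal limits | Triangle inequality |

No result of [S, KRS, R1, R2] is used, and the cases $r\ge s$ and $r\le s$ are treated together. The uniform exponent $1$ for $t>0$ is new to my knowledge. Section 6 shows that it is optimal.

### Conventions for the proof

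We take $0<|t|<T$, decrease $T$ when needed, and drop the index $t$. Constants in $O(\cdot)$ are independent of $t,z,\lambda$. The symbol $o(1)$ refers to $t\to0$ and is uniform in the other variables.

Fix $0<\delta<\min(1,\epsilon_0)$. Fix $\kappa<1$ so close to $1$ that $\mathcal A=\{\kappa\le|\lambda|\le1/\kappa\}$ lies in the given annulus and $\|A\|\le3/4$ on $\mathcal A$ for small $t$. "Holomorphic" on a closed disc or annulus means continuous there and holomorphic inside.

## 2. The frame

**Proposition 1.** *There are a loop $M$, a number $p=O(t)$, and positive loops $G(z)$, holomorphic in $z$, such that*
$$\Phi G=Mz^AQ,\qquad Q=I+pzA+O(tz^2)\qquad\text{for }|z|\le\delta,\ \lambda\in\mathcal A.$$
*The maps $M$ and $Q$ are holomorphic with determinant $1$, and $M=I+o(1)$ on $\mathcal A$. The matrix $\hat A=MAM^{-1}$ is Hermitian on $\mathbb T$.*

*Proof.* **Step 1: the Frobenius series for $\lambda\ne1$.** Write $R=\sum_{j\ge0}C_jz^j$. By (H1) and Cauchy's estimates,
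$$\theta:=\sum_{j\ge0}\delta^{j+1}\sup_{\mathcal A}\|C_j\|=O(t).$$
Let $P=\sum_{n\ge0}P_nz^n$ with $P_0=I$. Then $z^AP$ solves the differential equation exactly when
$$nP_n+[A,P_n]=\sum_{i+j=n-1}P_iC_j\qquad(n\ge1).\tag{4}$$

For $n=1$, write $C_0=(c_{kl})$ and $P_1=\begin{pmatrix}a&b\\c&-a\end{pmatrix}$. The equations are
$$b=c_{12}+2\beta a,\qquad c=c_{21}-2\gamma a,\qquad a+\beta c-\gamma b=c_{11}.\tag{5}$$
Since $1-4\beta\gamma=-4t(\lambda-1)^2/\lambda$, they are solved for $\lambda\ne1$ by
$$a=\frac{\lambda(\beta c_{21}-\gamma c_{12}-c_{11})}{4t(\lambda-1)^2}.\tag{6}$$

For $n\ge2$, the operator $n+\operatorname{ad}A$ has an inverse of norm at most $2$, because $\|\operatorname{ad}A\|\le3/2$. So (4) determines $P_n$, and the sums $S_N=\sum_{n=2}^N\|P_n\|\delta^n$ satisfy $S_N\le2\theta(1+\|P_1\|+S_N)$. Once $\theta\le1/4$, this gives
$$\sum_{n\ge2}\|P_n\|\delta^n\le4\theta\,(1+\|P_1\|).\tag{7}$$
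The same estimate holds for supremum norms over any subset of $\mathcal A$ on which $P_1$ is bounded.

Thus, for each $\lambda\in\mathcal A\setminus\{1\}$, the function $P$ is holomorphic on $|z|\le\delta$. Since $\xi$ and $A$ are traceless, $\det P=1$. Two fundamental solutions differ by a constant left factor, so
$$\Phi=Mz^AP=z^{\hat A}MP,\qquad M(\lambda)\in\mathrm{SL}_2\mathbb C,\quad \hat A=MAM^{-1}.$$

**Step 2: unitarity gives $P_1=o(1)$ on $\mathbb T\setminus\{1\}$.** Let $\lambda\in\mathbb T\setminus\{1\}$. Then $0<\mu<1$ and $\mu\ne\frac12$, so the unitary monodromy $e^{2\pi i\hat A}$ has distinct eigenvalues. Its eigenlines are therefore orthogonal, and they are those of $\hat A$. Hence $\hat A$ is Hermitian.

Let $\hat\Pi$ and $\Pi$ be the orthogonal projections onto the positive eigenlines of $\hat A$ and $A_0$. On the arc $z=\delta e^{iy}$, $0\le y\le2\pi$, we have $\Phi=z^{A_0}+o(1)$ and $z^{\pm\mu}=z^{\pm1/2}+o(1)$. Orthogonal projections have norm at most one, so on this arc
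$$MP=z^{-\hat A}\Phi=\big(z^{-1/2}\hat\Pi+z^{1/2}(I-\hat\Pi)\big)\big(z^{1/2}\Pi+z^{-1/2}(I-\Pi)\big)+o(1),\tag{8}$$
uniformly in $\lambda\in\mathbb T\setminus\{1\}$. The left side is holomorphic in $|z|\le\delta$. Therefore
$$0=\frac1{2\pi i}\oint_{|z|=\delta}MP\,dz=\hat\Pi(I-\Pi)+o(1).$$

The norms $\|\hat\Pi(I-\Pi)\|$ and $\|\hat\Pi-\Pi\|$ both equal the sine of the angle between the two lines. So $\hat\Pi=\Pi+o(1)$, and (8) becomes $MP=I+o(1)$ on $|z|=\delta$. The first two Taylor coefficients give $M=I+o(1)$ and $MP_1=o(1)$. Hence $P_1=o(1)$, uniformly on $\mathbb T\setminus\{1\}$.

**Step 3: $P_1$ is holomorphic and $O(t)$ on $\mathcal A$.** By (5) and (6), $P_1$ has at worst a pole at $\lambda=1$. By Step 2 it is bounded on $\mathbb T\setminus\{1\}$ for small $t$, so there is no pole.

Since $R$ is $C^2$ and vanishes at $t=0$, the quotient $C_0/t$ extends to a Lipschitz function of $t$, uniformly on $\mathcal A$. So (5) and (6) give
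$$(\lambda-1)^2P_1=L(\lambda)+O(t)\quad\text{on }\mathcal A,$$
with $L$ holomorphic and independent of $t$. By Step 2, $L$ vanishes on $\mathbb T$, hence everywhere. Thus $P_1=O(t)$ on $\partial\mathcal A$, and on all of $\mathcal A$ by the maximum principle.

Now (7) shows that $P$ is holomorphic on $\{|z|\le\delta\}\times\mathcal A$, with
$$P=I+zP_1+O(tz^2).$$
Evaluating $M=\Phi P^{-1}z^{-A}$ at $z=\delta$ shows that $M$ is holomorphic and equal to $I+o(1)$ on $\mathcal A$. By continuity, $\hat A$ is Hermitian at $\lambda=1$ too.

**Step 4: the gauge.** By (6), $a$ is holomorphic in the unit disc. So $P_1$ has DPW shape, by (5). Taking the residue at $\lambda=0$ in the last equation of (5) gives $r\,v(P_1)=s\,u(P_1)$.

Put $p=2u(P_1)+2v(P_1)=O(t)$. Since $r+s=\frac12$, we get $u(P_1)=pr$ and $v(P_1)=ps$. Hence $g=P_1-pA$ is traceless, holomorphic in the unit disc, upper triangular at $0$, and $O(t)$ on $\mathcal A$. The loop $G=e^{-zg}$ is positive, and
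$$Q:=PG=I+pzA+O(tz^2).\qquad\square$$

The monodromy $e^{2\pi i\hat A}$ is unitary on $\mathbb T$ with eigenvalues $e^{\pm2\pi i\mu}$, so it equals $-I+O(|\lambda-1|^2)$ there. Going once around $z=0$ multiplies $F$ on the left by this loop. Hence $f$ is single-valued.

## 3. The model and its axis

Let $Mz^A=z^{\hat A}M=F_DB_D$ be the Iwasawa decomposition, and put $\rho_D=(B_D)_{11}|_{\lambda=0}$. Let $f^D$ be the resulting map. Its potential is $A\,dz/z$ and $r\ne0$, so $f^D$ is a conformal CMC-1 immersion.

**Rotational symmetry.** The loop $e^{iy\hat A}$ is unitary. By uniqueness of the decomposition, $F_D(x,y)=e^{iy\hat A}F_D(x,0)$. Differentiating $f^D=iF_D'F_D^{-1}|_{\lambda=1}$ in $y$ gives
$$f^D_y=f^D\times\mathbf e+\mathbf w,\qquad \mathbf e=-i\hat A(1),\quad \mathbf w=-\hat A'(1).$$
Both $\mathbf e$ and $\mathbf w$ lie in $\mathfrak{su}_2$. At $\lambda=1$, the function $\operatorname{tr}\hat A^2=2\mu^2$ has value $\frac12$ and derivative $0$. So $|\mathbf e|=1$ and $\mathbf w\perp\mathbf e$. Therefore
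$$f^D_y=(f^D-q)\times\mathbf e,\qquad q=\mathbf w\times\mathbf e.\tag{9}$$
Thus increasing $y$ rotates $f^D$ about the line $q+\mathbb R\mathbf e$ at unit angular speed. Since $f_x^D\perp f_y^D$, the angular coordinate does not depend on $x$. So $f^D$ has the form of the parametrisation in (3), with $\sigma=|f^D_y|$. It remains to check that $h_x=\sigma^2+4t$.

**The weight.** Consider
$$X=B_DAB_D^{-1}=F_D^{-1}\hat AF_D.$$
The first expression has DPW shape, and the second is Hermitian on $\mathbb T$. Comparing Fourier modes and using (1), we get
$$X=\begin{pmatrix}k&u\lambda^{-1}+v\\u\lambda+v&-k\end{pmatrix},\qquad u=\rho_D^2r,\quad v=\rho_D^{-2}s,\quad k\in\mathbb R,\tag{10}$$
with $k,u,v$ independent of $\lambda$. We have $uv=t$, and the determinant at $\lambda=1$ gives $k^2+u^2+v^2=\frac14-2t$. In particular,
$$u=O(1),\qquad X=O(1)\ \text{ on }\mathcal A.\tag{11}$$

For the model, (2) holds with $\omega_D=u\,(dx+i\,dy)$. So $\sigma=2|u|$ and, at $\lambda=1$,
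$$F_D^{-1}f_x^DF_D=2u\,e_1,\qquad F_D^{-1}\mathbf e\,F_D=-iX=2(u+v)e_1-2k\,e_3.$$
Hence $h_x=\langle f_x^D,\mathbf e\rangle=4u(u+v)=\sigma^2+4t$. So $f^D$ is a Delaunay immersion of weight $8\pi t$.

**Proof of (c).** By Proposition 1, $\hat A\to A_0$ uniformly on $\mathcal A$, so the derivatives at $\lambda=1$ converge too. Let $r_0$ be the value of $r$ at $t=0$. Then
$$\mathbf e\to-iA_0(1)=e_1,\qquad \mathbf w\to-A_0'(1)=2r_0e_2,\qquad q\to-2r_0e_3.$$
The axis passes through $q$ with direction $-\mathbf e$. Finally, $r_0=\frac12$ if $r\ge s$, and $r_0=0$ if $r\le s$. $\square$

## 4. Comparison with the model

The following lemma needs a bound only on and inside the unit circle. That is where the maximum principle controls a positive loop.

**Lemma 2.** *Let $K$ be an $\mathrm{SL}_2\mathbb C$-valued loop that is holomorphic on $\{\kappa\le|\lambda|\le1\}$, with $\|K-I\|\le\eta\le1$ there. Let $K=UV$ be its Iwasawa decomposition. Then*
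$$\|V(0)-I\|+\|U(1)-I\|+\|U'(1)\|=O(\eta),$$
*with a constant depending only on $\kappa$.*

*Proof.* On $\mathbb T$ we have $V^*V=K^*K$ and $\|V^{-1}\|=\|K\|\le2$. Hence
$$\|V^*-V^{-1}\|=\|(K^*K-I)V^{-1}\|\le6\eta.$$
Write $V=\sum_{n\ge0}V_n\lambda^n$. Since $V^{-1}$ has no negative Fourier modes, taking Fourier coefficients gives $\|V_n\|\le6\eta$ for all $n\ge1$, and $\|V_0^*-V_0^{-1}\|\le6\eta$. Here
$$V_0=\begin{pmatrix}\tau&\nu\\0&\tau^{-1}\end{pmatrix}\ \text{ with }\tau>0,\qquad V_0^*-V_0^{-1}=\begin{pmatrix}\tau-\tau^{-1}&\nu\\ \bar\nu&\tau^{-1}-\tau\end{pmatrix}.$$
So $V_0=I+O(\eta)$. Summing the series gives $V=I+O(\eta)$ on $|\lambda|=\kappa$.

Thus $U=KV^{-1}$ is holomorphic on $\{\kappa\le|\lambda|\le1\}$ and equals $I+O(\eta)$ on $|\lambda|=\kappa$. It is unitary on $\mathbb T$. The Schwarz reflection $U(1/\bar\lambda)=(U(\lambda)^*)^{-1}$ therefore extends it to $\mathcal A$, with the same bound on $|\lambda|=1/\kappa$. By the maximum principle, $U=I+O(\eta)$ on $\mathcal A$. Cauchy's estimate then bounds $U'(1)$. $\square$

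**Proof of (a).** Let $0<|z|\le\delta/2$. Put $m=\max_{\mathbb T}\mu$, so that $\alpha_t=2-2m\in(0,1]$. Put $\eta=|t||z|^{\alpha_t}$.

On $\mathbb T$ we have $\|B_D\|=\|Mz^A\|=O(|z|^{-m})$, since $F_D$ is unitary and $A$ is Hermitian. By the maximum principle,
$$\|B_D^{\pm1}\|=O(|z|^{-m})\quad\text{for }|\lambda|\le1,\qquad\text{and in particular}\quad \rho_D=O(|z|^{-m}).\tag{12}$$
Proposition 1, (11) and (12) give, for $\kappa\le|\lambda|\le1$,
$$K:=B_DQB_D^{-1}=I+pzX+O(|t||z|^{2-2m})=I+O(\eta).$$
Since $\eta\le|t|$ is small, Lemma 2 applies to $K=UV$. Moreover,
$$\Phi G=F_DB_DQ=(F_DU)(VB_D)$$
is the Iwasawa decomposition of $\Phi G$, and this frame produces the same map $f$ as $\Phi$. Therefore
$$f-f^D=F_D\,(iU'U^{-1})\,F_D^{-1}\big|_{\lambda=1}=O(\eta).$$

For the differential, we apply (2) to $\Phi G$. By Lemma 2, its unitary factor at $\lambda=1$ is $F_D+O(\eta)$, and its positive factor has $\rho=(1+O(\eta))\rho_D$. Cauchy's estimate gives $zQ_z=pzA+O(tz^2)$. So the potential of $\Phi G$ is
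$$G^{-1}\xi G+G^{-1}dG=Q^{-1}(AQ+zQ_z)\frac{dz}z=\big((1+pz)A+O(tz^2)\big)\frac{dz}z.$$
The first expression shows that it has DPW shape. Using (11) and (12) again,
$$\omega=(1+O(\eta))\,\rho_D^2\,\big((1+pz)r+O(tz^2)\big)\frac{dz}z=\big(u+O(\eta)\big)\frac{dz}z.$$
Since $\omega_D=u\,dz/z$ and $u$ is bounded, (2) gives $|df-df^D|=O(\eta)$. $\square$

## 5. Embeddedness

**Proof of (b).** Let $t>0$. By (3) and conformality,
$$\sigma\ge h_x=\sigma^2+4t\ge4t.$$
Decrease $\epsilon$ so that $C\epsilon\le1$, and regard $f$ and $f^D$ as functions of $\zeta=x+iy$ on the half-plane $x<\log\epsilon$. By (a), $|df-df^D|\le t$ there. The half-plane is convex, so $f-f^D$ is $t$-Lipschitz.

Any two points of the punctured disc have logarithms $\zeta_j=x_j+iy_j$ with $|y_1-y_2|\le\pi$. Writing $h_j=h(x_j)$ and $\sigma_j=\sigma(x_j)$, we have
$$\begin{aligned}|f^D(\zeta_1)-f^D(\zeta_2)|^2&=(h_1-h_2)^2+(\sigma_1-\sigma_2)^2+4\sigma_1\sigma_2\sin^2\frac{y_1-y_2}2\\&\ge16t^2(x_1-x_2)^2+\frac{64t^2}{\pi^2}(y_1-y_2)^2\\&\ge4t^2|\zeta_1-\zeta_2|^2.\end{aligned}$$
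The triangle inequality now gives
$$|f(\zeta_1)-f(\zeta_2)|\ge2t|\zeta_1-\zeta_2|-t|\zeta_1-\zeta_2|=t|\zeta_1-\zeta_2|.$$
So $f$ is an injective immersion of $\{0<|z|<\epsilon\}$ with continuous inverse, that is, an embedding. This completes the proof of the theorem. $\square$

## 6. The rate for unduloids is optimal

Take $\Phi_t=(ze^{tz})^{A_t}$, which satisfies (H1) and (H2) with $R_t=tA_t$. Then $M=I$ and $f_t(z)=f_t^D(ze^{tz})$. For fixed $t>0$, Taylor's formula in $\zeta$ gives
$$|f_t-f_t^D|=t|z|\,\sigma(x)+O(|z|^2).$$
The radius $\sigma$ is periodic with maximum $2\max(r,s)\ge\frac12$. Hence
$$\limsup_{z\to0}\frac{|f_t(z)-f_t^D(z)|}{t|z|}\ge\frac12.$$

No other model of the form (3) does better. The difference of two such immersions of equal weight is a linear plus a periodic function of $x$, so it vanishes identically if it tends to $0$ at the end. I make no claim of optimality for $t<0$.
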